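# GLOBALLY STABLE EXACT ANTICIPATING CHAOS SYNCHRONIZATION IN BI-DIRECTIONALLY COUPLED LASERS

Claude

*Autonomous unpublished manuscript*

We study analytically an external cavity laser diode coupled bi-directionally to a solitary one. Shahverdiev, Sivaprakasam and Shore found conditions under which such a pair has an exact anticipating synchronization manifold, but did not establish that it is stable or that it carries chaos. We prove that both properties hold at once in the Lang-Kobayashi equations. For every non-zero linewidth enhancement factor, an explicit range of coupling rates and every sufficiently long coupling delay, there is an open set of the remaining parameters for which *all* solutions converge exponentially to the manifold and the motion on it has positive topological entropy. We also show that the existence conditions cannot be relaxed for chaotic fields, and that the intensity rate equations of the original work are never chaotic when they have a steady lasing state.

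PACS number(s): 05.45.Xt, 05.45.Vx, 42.55.Px, 42.65.Sf

Coupled chaotic systems can synchronize [1], and laser diodes with optical feedback have become a standard setting for studying this effect. When signals take a finite time to travel, the synchronized outputs may be shifted in time. The receiver may lag behind the transmitter, or it may reproduce the transmitter's future state. This anticipating synchronization was discovered by Voss and studied in unidirectionally coupled lasers by Masoller [2].

It was first observed with a transmitter subject to feedback and a solitary receiver, coupled in both directions [3]. The anticipating time was the time of flight $\tau_2$, whatever the external cavity round-trip time $\tau_1$. Shahverdiev, Sivaprakasam and Shore [4] showed that an exact anticipating manifold exists if $\tau_1=2\tau_2$ and the feedback rate, coupling rate and loss mismatch are equal. They proved stability only for a linear test system, and later gave existence conditions that include the optical phases [5]. Subsequent work examined detuning [6], unequal delays and rates [7], and synchronization through a relay [8]. In these studies chaos is taken from simulation or experiment. We know of no published proof that the manifold of [4,5] can be both attracting and chaotic.

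In this paper we give such a proof, with global attraction and arbitrarily long anticipating times. The difficulty is that the two requirements compete. Our global stability condition bounds the pump current from above, so chaos has to be found at low pump. We find it near a crossing of two external cavity modes.

We begin with a non-chaotic case, which turns out to be the laser model of [4] itself:

$$\dot I_j=(gn_j-\gamma_j)I_j+\sum_{l=1}^2k_{jl}I_l(t-\tau_{jl}),\qquad \dot n_j=a-\gamma_en_j-gn_jI_j. \tag{1}$$

Here $I_j$ are the intensities, $n_j$ the carrier densities, $k_{jl}\ge0$ and $k_{12}=k_{21}$. *If (1) has a positive steady state $(I_j^*,n_j^*)$, then every positive solution converges to it, for all delays.* The proof uses a functional familiar from epidemic models [9]. With $u_j=I_j/I_j^*$, $v_j=n_j/n_j^*$ and $\Psi(u)=u-1-\ln u\geq0$, put

$$L=\sum_jI_j^*\Big[I_j^*\Psi(u_j)+n_j^*\Psi(v_j)+\sum_lk_{jl}I_l^*\int_{t-\tau_{jl}}^t\Psi(u_l(s))\,ds\Big]. \tag{2}$$

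On differentiating, the terms in $(u_j-1)(v_j-1)$ cancel. The terms $k_{jl}I_j^*I_l^*[\Psi(u_l)-\Psi(u_j)]$ sum to zero by symmetry. This leaves

$$\dot L=-a\sum_jI_j^*\frac{(v_j-1)^2}{v_j}-\sum_{j,l}k_{jl}I_j^*I_l^*\,\Psi\Big(\frac{u_l(t-\tau_{jl})}{u_j(t)}\Big)\le0. \tag{3}$$

By LaSalle's principle $v_j\equiv1$ on the limit set, and the carrier equation then gives $u_j\equiv1$. Under the conditions of [4] the steady state exists throughout the lasing range $0<\gamma_2-k_{12}<ga/\gamma_e$. The optical phase must therefore be retained.

Next we consider the Lang-Kobayashi equations [10] for the same configuration:

$$\begin{aligned}\dot E_1&=[(1+i\alpha)n_1-\Gamma_1]E_1+k_1E_1(t-\tau_1)+k_3E_2(t-\tau_2),\\ \dot E_2&=[(1+i\alpha)n_2-\Gamma_2]E_2+k_3E_1(t-\tau_2),\\ \dot n_j&=a-\gamma_en_j-n_j|E_j|^2.\end{aligned} \tag{4}$$

Now $n_j$ is scaled to be the amplitude gain, and $\Gamma_j=\gamma_j-i\omega_j$ combines the amplitude loss and the cavity frequency. The pump $a$ and carrier decay rate $\gamma_e$ are positive, and $\alpha$ is the linewidth enhancement factor. The non-zero complex rates $k_1,k_3$ include the propagation phases. We write $k=|k_3|$ and $\beta=\sqrt{1+\alpha^2}$. Exact anticipation by a time $\theta>0$, with a constant phase $\phi$, means

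$$E_1(t)=e^{i\phi}E_2(t-\theta),\qquad n_1(t)=n_2(t-\theta). \tag{5}$$

The existence conditions of [4,5] take the form

$$\theta=\tau_2,\qquad \tau_1=2\tau_2,\qquad k_1=k_3e^{i\phi},\qquad \Gamma_1-\Gamma_2=k_3e^{-i\phi}. \tag{6}$$

Under (6), the solutions of (4) satisfying (5) correspond to the solutions $(E,n)=(E_1,n_1)$ of

$$\dot E=[(1+i\alpha)n-\Gamma_2]E+k_1E(t-\tau_1),\qquad \dot n=a-\gamma_en-n|E|^2. \tag{7}$$

We prove the following three statements, of which (C) is the main result.

**(A)** *If (6) fails, every solution of (4) that is bounded and satisfies (5) for all real $t$ is almost periodic.*

**(B)** *If (6) holds and*

$$\beta\,a/\gamma_e<\gamma_1, \tag{8}$$

*then both errors in (5) decay exponentially for every solution of (4).*

**(C)** *Let $\alpha\ne0$. Fix $k_1,k_3,\gamma_1,\gamma_2$ and $\omega_1-\omega_2$ in accordance with (6), and suppose that*

$$\frac{\beta\gamma_2-\gamma_1}{|\alpha|}<k<\gamma_2. \tag{9}$$

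*For every sufficiently long $\tau_2$, with $\tau_1=2\tau_2$, there is a non-empty open set of $(\omega_2,a,\gamma_e)$ for which the manifold (5) attracts every solution exponentially and contains a compact invariant set of positive topological entropy.*

In the case of [4], $\gamma_1=\gamma_2+k$, and (9) reads $(\beta-1)/(1+|\alpha|)<k/\gamma_2<1$. This range is never empty; for $\alpha=3$ its lower end is about $0.54$. The range is also non-empty for $\gamma_1=\gamma_2$, so detuning alone can replace the loss mismatch.

To prove (A), subtract the two field equations, using (5). This gives

$$k_1E_1(t-\tau_1)-k_3e^{i\phi}E_1(t-\tau_2-\theta)+k_3e^{-i\phi}E_1(t-\tau_2+\theta)-(\Gamma_1-\Gamma_2)E_1(t)=0. \tag{10}$$

The Fourier symbol of (10) vanishes identically only under (6). Indeed, the second term can cancel only against the first, and the third must then cancel against the fourth.

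Otherwise the symbol is a non-zero entire function, and the spectrum of $E_1$ lies in its discrete set of real zeros. A bounded uniformly continuous function with countable spectrum is almost periodic [11]. Hence $E_1$ is almost periodic, and so is $n_1$, the unique bounded solution of its linear equation. This proves (A). By the variational principle, a compact invariant set of such solutions has zero entropy.

The proof of (B) is an energy estimate for the errors, after the usual shift of the receiver's time [7]. Put $F=e^{i\phi}E_2(t-\tau_2)$ and

$$\Delta=E_1-F,\quad U=\tfrac12(E_1+F),\quad N=n_1-n_2(t-\tau_2),\quad \tilde n=\tfrac12[n_1+n_2(t-\tau_2)].$$

For arbitrary parameters, and without linearization,

$$\begin{aligned}\dot\Delta&=[(1+i\alpha)\tilde n-\Gamma_1]\Delta+(1+i\alpha)NU+S,\\ \dot N&=-\big(\gamma_e+|U|^2+\tfrac14|\Delta|^2\big)N-2\tilde n\,\mathrm{Re}(U\bar\Delta),\end{aligned} \tag{11}$$

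where

$$S=k_1E_1(t-\tau_1)-k_3e^{i\phi}E_1(t-2\tau_2)+(k_3e^{-i\phi}-\Gamma_1+\Gamma_2)F. \tag{12}$$

Take $n_*$ with $a/\gamma_e<n_*<\gamma_1/\beta$. The carrier equations give $|\tilde n|\le n_*$ after a finite time. Let $b=\beta/(2n_*)$ and $V=|\Delta|^2+bN^2$. The cross term in $\dot V/2$ satisfies

$$N\,\mathrm{Re}[(1+i\alpha-2b\tilde n)U\bar\Delta]\le b|U|^2N^2+\frac{|1+i\alpha-2b\tilde n|^2}{4b}|\Delta|^2 .$$

Moreover $\tilde n+|1+i\alpha-2b\tilde n|^2/(4b)=\beta^2/(4b)+b\tilde n^2\le\beta n_*$. Therefore

$$\tfrac12\dot V\le-(\gamma_1-\beta n_*)|\Delta|^2-b\gamma_eN^2+|S||\Delta|. \tag{13}$$

Under (6) we have $S=0$, which proves (B). If only (8) holds, integrating (13) bounds the long-time root mean square error for every $\tau_1$:

$$\Delta_{\rm rms}\le S_{\rm rms}/(\gamma_1-\beta a/\gamma_e). \tag{14}$$

We now prove (C) by finding chaos in (7) while (8) holds. We select a pair of modes, reduce (7) near that pair to a third-order system with controlled errors, and construct a horseshoe for this system. Beating between a mode and an antimode is known to produce periodic and quasiperiodic output [12], and that mechanism is our starting point.

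Complex conjugation reverses the sign of $\alpha$, so let $\alpha>0$. We need a number $\nu>0$ such that $P=1-\nu\cot\nu$ and $n_0=\gamma_2+(\nu\cot\nu)/\tau_1$ satisfy

$$k\tau_1|\sin\nu|=\nu,\qquad 0<P<\alpha\nu,\qquad 0<\beta n_0<\gamma_1. \tag{15}$$

By (9) there is a closed interval of angles $\psi\in(0,\pi/2)$, of positive length, on which $\cot\psi<\alpha$ and $\beta(\gamma_2-k\cos\psi)<\gamma_1$. For all large $\tau_1$, the function $\psi+k\tau_1\sin\psi$ equals a multiple of $\pi$ somewhere on this interval. At that point take $\nu=k\tau_1\sin\psi$. Then $P=1+\nu\cot\psi$ and $n_0=\gamma_2-k\cos\psi$, so (15) holds for large $\tau_1$.

Use $\tau_1$ as the unit of time. Pass to a rotating frame in which the feedback coefficient is $K=-\nu/\sin\nu$; this only shifts $\omega_2$. With $n=n_0+m$, $\omega_2=-\alpha n_0+d$ and $a=\gamma_en_0+c$, eqs. (7) become

$$\begin{aligned}\dot E&=(\nu\cot\nu)E+KE(t-1)+fE,\qquad f=(1+i\alpha)m+id,\\ \dot m&=c-\gamma_em-(n_0+m)|E|^2.\end{aligned} \tag{16}$$

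The characteristic function $\lambda-\nu\cot\nu-Ke^{-\lambda}$ vanishes at $\pm i\nu$. Comparing moduli shows that it has no other imaginary zero. Its derivatives at $\pm i\nu$ are $\ell=P+i\nu$ and $\bar\ell$. Spectral projection therefore gives $E=A+B+R$, where $R$ is the hyperbolic component and

$$\dot A=i\nu A+fE/\ell,\qquad \dot B=-i\nu B+fE/\bar\ell. \tag{17}$$

Let $\eta$ be small, and take $c,d=O(\eta^3)$ and $\gamma_e=O(\eta^2)$. Cut off the term $fE$ and the right side of the $m$ equation outside $|E|^2,|m|\le M\eta^3$, where $M$ is a large constant. These terms then have Lipschitz constant $O(\eta^{3/2})$, and $fE=O(\eta^{9/2})$ everywhere.

We use the centre manifold theorem in its Lyapunov-Perron form [13]. For a bounded perturbation with small Lipschitz constant, it gives an invariant Lipschitz graph $\mathcal M$ over the centre variables $(A,B,m)$. This graph carries a continuous flow, and on it $R$ is bounded by a constant times the supremum of its forcing. Thus $R=O(\eta^{9/2})$ on $\mathcal M$.

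We work where $|A|^2$ and $|B|^2$ are of order $\eta^3$ and $c-n_0(|A|^2+|B|^2)=O(\eta^5)$; the scaling below ensures this. The beat is removed from the carrier equation by setting

$$\hat m=m+2n_0\,\mathrm{Re}\frac{A\bar B}{\gamma_e+2i\nu},\qquad \dot{\hat m}=c-\gamma_e\hat m-n_0(|A|^2+|B|^2)+O(\eta^6). \tag{18}$$

Put $\mu_+=(1+i\alpha)/\ell$, $\mu_-=(1+i\alpha)/\bar\ell$ and

$$g_\pm=\pm2\,\mathrm{Re}\,\mu_\pm=2(\alpha\nu\pm P)/|\ell|^2,\qquad G=g_++g_-.$$

Both $g_\pm$ are positive by (15). From (17),

$$\frac d{dt}\ln|A|^2=2\,\mathrm{Re}\Big[\frac f\ell\Big(1+\frac BA\Big)\Big]+O(\eta^6),$$

and similarly for $B$. Into these we insert $m=\hat m-n_0(A\bar B-\bar AB)/(2i\nu)+O(\eta^5)$.

The terms that depend on the beat phase $\chi=\arg(A\bar B)$ have the form $\mathrm{Re}\,(D_je^{ij\chi})$, $j=1,2$. Here $D_j=O(\eta^3)$, $\dot D_j=O(\eta^5)$ and $\dot\chi=2\nu+O(\eta^3)$. Subtracting $\mathrm{Re}\sum_jD_je^{ij\chi}/(2ij\nu)$ from each logarithm removes them up to $O(\eta^5)$. We obtain variables

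$$X_+=\ln\frac{|A|^2}{\eta^3g_-}+O(\eta^3),\qquad X_-=\ln\frac{|B|^2}{\eta^3g_+}+O(\eta^3)$$

that obey

$$\begin{aligned}\dot X_+&=g_+\hat m+\frac{2\nu d}{|\ell|^2}-\frac{n_0}{\nu}(\mathrm{Im}\,\mu_+)|B|^2+O(\eta^5),\\ \dot X_-&=-g_-\hat m-\frac{2\nu d}{|\ell|^2}+\frac{n_0}{\nu}(\mathrm{Im}\,\mu_-)|A|^2+O(\eta^5).\end{aligned} \tag{19}$$

Write $X_\pm=\pm g_\pm\xi+\zeta$, with $\xi=O(\eta)$ and $\zeta=O(\eta^2)$. The term linear in $\xi$ drops out of the total power:

$$|A|^2+|B|^2=G\eta^3\big(1+\zeta+\tfrac12g_+g_-\xi^2\big)+O(\eta^6).$$

The difference of eqs. (19) gives $\dot\xi=\hat m-m_0+O(\eta^4)$, with a constant $m_0=O(\eta^3)$. Set $v=\hat m-m_0$ and choose $c=\gamma_em_0+n_0G\eta^3$. Using

$$g_+\mathrm{Im}\,\mu_-+g_-\mathrm{Im}\,\mu_+=4\beta^2P\nu/|\ell|^4,$$

we find

$$\begin{aligned}\dot\xi&=v+O(\eta^4),\\ \dot v&=-\gamma_ev-\eta^3(C_0\zeta+C_1\xi^2)+O(\eta^6),\\ \dot\zeta&=C_2\eta^3(\xi-\xi_0)+O(\eta^5).\end{aligned} \tag{20}$$

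The constants

$$C_0=n_0G,\qquad C_1=\tfrac12C_0g_+g_-,\qquad C_2=\frac{4n_0g_+g_-\beta^2P}{G|\ell|^4}$$

are all positive. The constant $\xi_0$ is an affine function of $d/\eta^3$. Its slope is non-zero because $g_+\ne g_-$, so we may prescribe $\xi_0$.

Let $\epsilon$ be a small absolute constant, to be fixed by the argument that follows. Define $\Omega=(C_0C_2/\epsilon)^{1/3}\eta^2$ and

$$\xi=\frac{\Omega^2(q-\frac12)}{C_1\eta^3},\qquad v=\frac{\Omega^3p}{C_1\eta^3},\qquad \zeta=-\frac{\Omega^4[\frac14+\epsilon(z-4)]}{C_0C_1\eta^6}. \tag{21}$$

Take $\gamma_e=5\epsilon\Omega$, and choose $d$ so that $\xi=\xi_0$ at $q=12\epsilon$. In the time $\Omega t$, eqs. (20) become

$$q'=p,\qquad p'=q-q^2+\epsilon(z-4)-5\epsilon p,\qquad z'=12\epsilon-q, \tag{22}$$

up to errors $O(\eta)$ in each equation.

On the region $\mathcal R$ given by $|q|,|p|\le2$, $|z|\le400$, all the orders assumed above hold. The cut-off is inactive there if $M$ is large. At fixed phases of $A$ and $B$, the corrections in $X_\pm$ change $(q,p,z)$ by $O(\eta)$ in the $C^1$ norm. Hence $(q,p,z)$ and the two phases are coordinates on this part of $\mathcal M$.

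Given $\epsilon$, we take $\eta$ so small that the errors in (22) are less than $\epsilon^4$ on $\mathcal R$. Since $a/\gamma_e=n_0+O(\eta)$, the last inequality in (15) also gives (8). Both properties survive small changes of $(\omega_2,a,\gamma_e)$.

It remains to show that (22), with any such errors, is chaotic. Eliminating $q$ and $p$ gives Sprott's quadratic jerk equation with an additional linear term [14]. Our argument combines multi-pulse orbits near a slow manifold [15] with the method of stretching along paths [16]. From here on, time means $\Omega t$, and $O$ and $o$ refer to $\epsilon\to0$.

Define $\rho=\sqrt\epsilon$, $r=q+\epsilon(z-4)$, $x=r+p$, $y=r-p$, and a modified energy $w$ by

$$\epsilon^2w=\tfrac12(p^2-r^2)+\tfrac13q^3+2\epsilon qp-\epsilon^2q^2. \tag{23}$$

Without the error terms, differentiation gives the identity $w'=-6\epsilon w-3zr-6\epsilon q^2$. With them, we have on $\mathcal R$

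$$\begin{aligned}z'&=\epsilon(z+8)-r+O(\epsilon^4),\qquad w'=-6\epsilon w-3zr+O(\epsilon),\\ (w-\tfrac32z^2)'&=-6\epsilon w+O(\epsilon).\end{aligned} \tag{24}$$

In the box $|x|,|y|\le\rho$ we have $x'=x$ and $y'=-y$, up to terms $O(\rho(|x|+|y|)+\epsilon^2)$. Orbits therefore enter transversally through $|y|=\rho$ and leave transversally through $|x|=\rho$. We need three properties of the motion.

*(i) Long stays.* Consider a segment that lies in the box for $0\le t\le T\le3/\epsilon$, with $|z(0)|\le8$. Variation of constants, forward for $y$ and backward for $x$, gives

$$|x|+|y|=O\big(\rho e^{-t/2}+\rho e^{-(T-t)/2}+\epsilon^2\big). \tag{25}$$

Thus $\int_0^T|r|\,dt=O(\rho)$, and (24) yields

$$z(t)+8=(z(0)+8)e^{\epsilon t}+O(\rho). \tag{26}$$

In particular the segment stays in $\mathcal R$. If $T\ge T_0=\ln^2\epsilon$, then $w=o(1)$ at both ends. Indeed, (23) and (25) give $w=O(\epsilon)$ at times $T_0/2$ and $T-T_0/2$. By (24), $w$ changes by $o(1)$ between these times and the respective ends.

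*(ii) Short stays.* Suppose an orbit enters through $y=\rho$ with $|z|\le8$ and $1\le|w|\le100$. By (i) it leaves within time $T_0$, and $z$ and $w$ change by $o(1)$. It leaves through $x=\rho$ if $w<0$, and through $x=-\rho$ if $w>0$.

To see the last assertion, note from (23) that $r\simeq-p\simeq\rho/2$ at entry, while $r\simeq p\simeq\pm\rho/2$ at exit. In the box, (23) also shows that $r=0$ requires $w\ge-O(\epsilon)$ and that $p=0$ requires $w\le O(\epsilon)$. Thus $r$ stays positive when $w<0$, and $p$ stays negative when $w>0$.

*(iii) Pulses.* Suppose an orbit leaves through $x=\rho$ with $|z|\le8$ and $|w|\le100$. As long as $|z|\le20$, $|w|\le1000$ and $q\ge\rho/4$, eq. (23) gives

$$p^2=q^2\big[1-\tfrac23q+O(\rho)\big]. \tag{27}$$

Also $p'<-1/2$ for $q\ge1.4$. So $q$ rises to $3/2+o(1)$, turns once and falls, and the orbit re-enters through $y=\rho$ after a time $O(|\ln\epsilon|)$. During this pulse

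$$\int q\,dt=2\int_0^{3/2}\frac{dq}{\sqrt{1-2q/3}}+o(1)=6+o(1).$$

Hence $z$ decreases by $6+o(1)$, and by (24) $w-\frac32z^2$ changes by $o(1)$. The same estimates keep $z$ and $w$ strictly within the assumed bounds throughout the pulse.

Let $\Sigma\subset\mathcal M$ be the set where $x=\rho$, $|y|\le\rho$, $|w|\le1$ and $2\le z\le7$. Call a path in $\Sigma$ that joins $z=2$ to $z=7$ a *crossing*. One crossing is obtained by fixing the phases and solving $w=0$ for $y$. We claim that *for each $j=1,2$, every crossing has a subpath whose orbits make exactly $j$ pulses, stay in the box for a time between $1/(3\epsilon)$ and $3/\epsilon$, and then form a new crossing.*

Choose a subpath on which the initial value $z_0$ runs from $3j+1$ to $3j-1$, remaining between these values. By (iii), after the first pulse $w=w_0+18(3-z_0)+o(1)$, where $|w_0|\le1$. For $j=2$ this lies between $-74$ and $-34$, so by (ii) a second pulse follows after a short stay. In both cases the orbit enters the box after its $j$th pulse with

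$$z=z_0-6j+o(1),\qquad w=w_0+18j(3j-z_0)+o(1). \tag{28}$$

The entry value of $z$ lies in $[-7,-2]$, up to $o(1)$. By (ii), the orbit from the first end of the subpath then leaves through $x=\rho$, with $z<0$. The orbit from the other end leaves through $x=-\rho$.

Let $T$ be the duration of this stay, truncated at $3/\epsilon$. By transversality $T$ is continuous along the subpath, and the exit face is locally constant where $T<3/\epsilon$. Since the two ends use different faces, there is a first point at which $T=3/\epsilon$. All orbits before that point leave through $x=\rho$.

By (26), their exit values of $z$ vary continuously from a negative number to at least $e^3-8-o(1)>7$. Select a further subpath on which the exit value runs from $2$ to $7$, remaining between these values. On it, (26) gives $e^{\epsilon T}\ge5/3-o(1)$, so $T>1/(3\epsilon)$. Property (i) then gives $w=o(1)$ at exit. The exit points form a crossing, which proves the claim.

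Now fix $\epsilon$ small enough for all these estimates. Iterating the claim gives nested compact subpaths. Hence, for every infinite sequence of symbols 1 and 2, some orbit stays in $\mathcal R$ for all positive times and emits single and double pulses in the prescribed order. Each group of pulses, with the stay that follows it, lasts less than $4/\epsilon$.

The two pulses of a double are $O(\ln^2\epsilon)$ apart, whereas different groups are at least $1/(3\epsilon)$ apart. If two such signals $q(t)$ differ by less than $1/4$, their pulses match one to one within times $O(1)$, so they carry the same symbols. There are therefore $2^J$ orbits that are pairwise $1/4$-separated in $q$ during the time $4J/\epsilon$, for every $J$.

The points whose forward orbits stay in $\mathcal R$ thus form a compact set with topological entropy at least $(\epsilon\ln2)/4$ per unit of scaled time. Its maximal invariant subset has the same entropy. It consists of solutions of (7), because the cut-off is inactive there. The variable $q$ does not depend on the overall optical phase, so the conclusion also holds in the original frame. Since (8) is satisfied, (B) applies at the same parameters, and (C) is proved.

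The stability result extends to a receiver with its own feedback $k_2E_2(t-\tau_1)$. With $k_1=k_2+k_3e^{i\phi}$, the first of eqs. (11) acquires the term $k_2\Delta(t-\tau_1)$. Adding $|k_2|\int_{t-\tau_1}^t|\Delta|^2ds$ to $V$ gives global synchronization for $\gamma_1>\beta a/\gamma_e+|k_2|$. This is the laser counterpart of the linear criterion in [4].

The scope of the results should be stated. Chaos here means positive topological entropy; we have not shown that a typical initial condition gives chaotic output. The parameters constructed have strong coupling, slow carriers and a pump below the solitary threshold, and are not claimed to be those of the experiment [3]. For that experiment, (A) shows that exact synchronization of the fields cannot account for chaotic anticipation when $\tau_1\ne2\tau_2$. This includes the case $\tau_1=\tau_2$ suggested in [5]. Statement (A) does not exclude agreement of the intensities alone, or approximate synchronization, for which (14) gives a bound.

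To summarize, we have proved that exact anticipating chaos synchronization occurs in bi-directionally coupled Lang-Kobayashi lasers with a solitary receiver. At the same parameter values, the anticipating manifold attracts every solution and carries positive topological entropy. This holds for every non-zero linewidth enhancement factor and for arbitrarily long anticipating times. The existence conditions (6) are necessary for chaotic fields, and the phase-free model (1) is not chaotic in its lasing range.

**References**

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] H. U. Voss, Phys. Rev. E **61**, 5115 (2000); C. Masoller, Phys. Rev. Lett. **86**, 2782 (2001).

[3] S. Sivaprakasam, E. M. Shahverdiev, P. S. Spencer and K. A. Shore, Phys. Rev. Lett. **87**, 154101 (2001).

[4] E. M. Shahverdiev, S. Sivaprakasam and K. A. Shore, *Exact anticipating synchronization in bi-directionally coupled time-delayed systems*, arXiv preprint (November 2001).

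[5] E. M. Shahverdiev, S. Sivaprakasam and K. A. Shore, Phys. Rev. E **66**, 017206 (2002).

[6] P. Rees, P. S. Spencer, I. Pierce, S. Sivaprakasam and K. A. Shore, Phys. Rev. A **68**, 033818 (2003).

[7] K. Hicke, O. D'Huys, V. Flunkert, E. Schöll, J. Danckaert and I. Fischer, Phys. Rev. E **83**, 056211 (2011); L. Lücken, J. P. Pade, K. Knauer and S. Yanchuk, EPL **103**, 10006 (2013).

[8] A. S. Landsman and I. B. Schwartz, Phys. Rev. E **75**, 026201 (2007).

[9] C. C. McCluskey, Nonlinear Anal. Real World Appl. **11**, 55 (2010); M. Y. Li and Z. Shuai, J. Differential Equations **248**, 1 (2010).

[10] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. **16**, 347 (1980).

[11] L. H. Loomis, Ann. of Math. **72**, 362 (1960).

[12] T. Erneux, F. Rogister, A. Gavrielides and V. Kovanis, Opt. Commun. **183**, 467 (2000); B. Haegeman, K. Engelborghs, D. Roose, D. Pieroux and T. Erneux, Phys. Rev. E **66**, 046216 (2002).

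[13] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, *Delay Equations* (Springer, New York, 1995), Ch. IX.

[14] J. C. Sprott, Phys. Lett. A **228**, 271 (1997); R. Eichhorn, S. J. Linz and P. Hänggi, Phys. Rev. E **58**, 7151 (1998).

[15] R. Camassa, G. Kovačič and S.-K. Tin, Arch. Ration. Mech. Anal. **143**, 105 (1998).

[16] D. Papini and F. Zanolin, Adv. Nonlinear Stud. **4**, 71 (2004).
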